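\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Span}{\operatorname{Span}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Direct derivation of Zhou's affine coordinates for the Witten--Kontsevich tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh and Yang proved that the numbers in Zhou's formula for the Witten--Kontsevich tau function are affine coordinates on the Sato Grassmannian, and established their two-step recursion, symmetry and generating function. We give a short, self-contained proof of this theorem in which Zhou's expression is computed rather than verified. Comparing polynomial parts gives four relations among the vectors of the normalized basis. Added in pairs, they reduce the problem to one linear recursion of first order. Its solution is a shorter form of Zhou's expression.
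\end{abstract}

\section{Introduction}
Let $\psi_1,\dots,\psi_n$ be the cotangent line classes on the moduli space $\overline{\mathcal M}_{g,n}$ of stable curves. As conjectured by Witten \cite{Witten} and proved by Kontsevich \cite{Kontsevich}, the series
\[
Z(\mathbf t)=\exp\Bigg(\sum_{g,n}\frac1{n!}\sum_{k_1,\dots,k_n\geq0}t_{k_1}\cdots t_{k_n}\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\Bigg)
\]
is a tau function of the KdV hierarchy. It therefore determines a point of the Sato Grassmannian \cite{Sato}. By the work of Kac and Schwarz \cite{KS}, in the normalization of \cite{BY}, this point is
\begin{equation}\label{W}
W^{WK}=\Span_\C\big\{\lambda^{2k}c(\lambda),\ \lambda^{2k+1}q(\lambda)\big\}_{k\geq0}\subset\C((\lambda^{-1})),
\end{equation}
where $c(\lambda)=\sum_{k\geq0}c_k\lambda^{-3k}$, $q(\lambda)=\sum_{k\geq0}q_k\lambda^{-3k}$ and
\begin{equation}\label{cq}
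c_k=(-1)^ka_k,\qquad q_k=\frac{1+6k}{1-6k}\,c_k,\qquad
a_k=\frac{(6k)!}{288^k(3k)!(2k)!}=\frac{(6k-1)!!}{36^k(2k)!}.
\end{equation}
As in \cite{BY}, the description \eqref{W} is the starting point. No other result will be quoted in the proofs.

Zhou \cite{Zhou} expanded $Z(\mathbf t)$ in Schur polynomials. Up to sign, the coefficients are the minors of a matrix $(A^{Zhou}_{k,l})_{k,l\geq0}$. Its entries vanish unless $k+l\equiv2\pmod 3$, and for $m\geq1$, $n\geq0$ they are
\begin{align}
A^{Zhou}_{3m-1,3n}=A^{Zhou}_{3m-3,3n+2}&=C_{m,n}\Big(B_n(m)+\frac{b_n}{6m+1}\Big),\label{Z1}\\
A^{Zhou}_{3m-2,3n+1}&=-C_{m,n}\Big(B_n(m)+\frac{b_n}{6m-1}\Big).\label{Z2}
\end{align}
Here, with $(y)_{[j]}=y(y-1)\cdots(y-j+1)$,
\begin{gather}
C_{m,n}=(-1)^n\Big(-\frac{\sqrt{-2}}{144}\Big)^{m+n}\frac{(6m+1)!!}{(2m+2n)!}\prod_{j=0}^{n-1}(m+j)(2m+2j+1),\label{C}\\
B_n(m)=\frac16\sum_{j=1}^n108^j\,b_{n-j}\,(m+n)_{[j-1]},\qquad b_n=\frac{2^n(6n+1)!!}{(2n)!}.\label{Bn}
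\end{gather}
Our aim is a simple proof of the main theorem of \cite{BY}.

\begin{theorem}[Balogh--Yang]\label{main}
The numbers $B_{m,n}=(\sqrt{-2})^{m+n+1}A^{Zhou}_{m,n}$ are the affine coordinates of $W^{WK}$. Equivalently, the $A^{Zhou}_{m,n}$ are its affine coordinates in the variable $\lambda/\sqrt{-2}$. In addition, the following hold for all $m,n\geq0$.
\begin{itemize}
\item[(i)] Recursion:
\[
A^{Zhou}_{m+2,n}-A^{Zhou}_{m,n+2}=A^{Zhou}_{m,0}A^{Zhou}_{1,n}+A^{Zhou}_{m,1}A^{Zhou}_{0,n}.
\]
\item[(ii)] Symmetry: $A^{Zhou}_{n,m}=(-1)^{m+n}A^{Zhou}_{m,n}$.
\item[(iii)] Generating function:\footnote{The lower left entry is misprinted in the statement of \cite[Theorem 1.1]{BY}; we follow \cite[Definition 2.1]{BY}. All references to \cite{BY} are to the arXiv text.}
\[
\sum_{k,l\geq0}\begin{pmatrix}B_{2k+1,2l}&B_{2k+1,2l+1}\\ B_{2k,2l}&B_{2k,2l+1}\end{pmatrix}\alpha^{-k-1}\beta^{-l-1}=\frac{I-G(\alpha)G(\beta)^{-1}}{\alpha-\beta},
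\]
where
\begin{equation}\label{G}
G(\lambda)=\sum_{k\geq0}\begin{pmatrix}c_{2k}&q_{2k+1}\lambda^{-1}\\ c_{2k+1}\lambda^{-2}&q_{2k}\end{pmatrix}\lambda^{-3k}.
\end{equation}
\end{itemize}
\end{theorem}

The difficulty lies in the first assertion. We know of two earlier proofs of the expressions \eqref{Z1}--\eqref{Z2}, and both are verifications. Zhou \cite{Zhou} infers an ansatz from examples, fits it to three recursions coming from the string equation, and then checks the Virasoro constraints in the fermionic Fock space. Balogh and Yang \cite{BY} check that Zhou's numbers satisfy the quadratic recursion (i) with the right boundary values. To do so they invoke an identity between $B_n(x)$ and $B_{n-1}(x+1)$, which is found in \cite{Zhou}, and the symmetry of Zhou's numbers. Neither is apparent from the definitions.

The proof below needs neither fact. We compute the affine coordinates directly from \eqref{W}, and find them in the following form.

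\begin{theorem}\label{short}
The affine coordinates $A_{k,l}$ of $W^{WK}$ vanish unless $k+l\equiv2\pmod3$. For $m\geq1$ and $n\geq0$,
\begin{align}
A_{3m-1,3n}=A_{3m-3,3n+2}&=\frac{m\,c_m}{m+n}\sum_{j=0}^n\Big(\frac32\Big)^j(m+n)_{[j]}\,a_{n-j},\label{closed}\\
A_{3m-1,3n}+A_{3m-2,3n+1}&=\frac{6n+1}{6(m+n)}\,a_n\,(q_m-c_m).\label{sum}
\end{align}
\end{theorem}

\begin{remark}
The statements in Sect.\,\ref{sec:general} are due to Balogh and Yang \cite{BY}. We reprove them without block Gauss elimination. A scalar form of (iii) is given in \cite{Zhou2}. Lemma \ref{basic} collects known facts from \cite{KS,IZ}. The idea of turning Virasoro or Kac--Schwarz operators into recursions for affine coordinates comes from \cite{Zhou} (see also \cite{Wang}), and the four relations in the proof of Lemma \ref{key} are of this kind. What we add is the way they are paired and solved. Product formulae with the denominator $m+n$, as in \eqref{sum}, also occur for the BKP affine coordinates in \cite{WY}.
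\end{remark}

Sect.\,\ref{sec:general} treats an arbitrary KdV point of the big cell. Both theorems are proved in Sect.\,\ref{sec:WK}, and Sect.\,\ref{sec:conclusion} comments on the argument.

\section{Affine coordinates for the KdV hierarchy}\label{sec:general}
A subspace $W\subset\C((\lambda^{-1}))$ belongs to the \emph{big cell} if taking the polynomial part is a bijection $W\to\C[\lambda]$. Its \emph{normalized basis} and \emph{affine coordinates} are then defined by
\[
w_l=\lambda^l+\sum_{k\geq0}A_{k,l}\,\lambda^{-k-1}\in W,\qquad l\geq0.
\]
Our main tool is this definition itself:
\begin{equation}\label{principle}
\text{two elements of $W$ with the same polynomial part are equal.}
\end{equation}
In this section $W$ is in the big cell and $\lambda^2W\subset W$. Put
\begin{equation}\label{ZG}
Z_{k,l}=\begin{pmatrix}A_{2k+1,2l}&A_{2k+1,2l+1}\\ A_{2k,2l}&A_{2k,2l+1}\end{pmatrix},\qquad
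G(\lambda)=I+\sum_{k\geq0}Z_{k,0}\,\lambda^{-k-1},
\end{equation}
and $\mathcal Z(\alpha,\beta)=\sum_{k,l\geq0}Z_{k,l}\,\alpha^{-k-1}\beta^{-l-1}$.

\begin{lemma}\label{general}
We have
\begin{gather}
A_{m+2,n}-A_{m,n+2}=A_{m,0}A_{1,n}+A_{m,1}A_{0,n},\label{rec}\\
(\alpha-\beta)\,\mathcal Z(\alpha,\beta)=I-G(\alpha)G(\beta)^{-1}.\label{gen}
\end{gather}
If $\det G=1$, then also $A_{n,m}=(-1)^{m+n}A_{m,n}$.
\end{lemma}

\begin{proof}
By \eqref{principle}, $\lambda^2w_n=w_{n+2}+A_{1,n}w_0+A_{0,n}w_1$. The coefficient of $\lambda^{-m-1}$ is \eqref{rec}.

In block form \eqref{rec} reads $Z_{k+1,l}-Z_{k,l+1}=Z_{k,0}Z_{0,l}$. With $H(\beta)=\sum_{l\geq0}Z_{0,l}\beta^{-l-1}$ this gives
\begin{align*}
(\alpha-\beta)\,\mathcal Z(\alpha,\beta)&=H(\beta)-(G(\alpha)-I)+(G(\alpha)-I)H(\beta)\\
&=I-G(\alpha)(I-H(\beta)).
\end{align*}
Setting $\alpha=\beta$ shows that $I-H=G^{-1}$, which proves \eqref{gen}.

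The adjugate $M\mapsto M^*$ of $2\times2$ matrices is linear and reverses products. If $\det G=1$, then $G^*=G^{-1}$, so \eqref{gen} gives $\mathcal Z(\beta,\alpha)=-\mathcal Z(\alpha,\beta)^*$. The four entries of $Z_{l,k}=-Z_{k,l}^*$ are the four parity cases of the symmetry.
\end{proof}

\section{Application to the Witten--Kontsevich point}\label{sec:WK}
From now on $W=W^{WK}$ and $D=\lambda\,\partial_\lambda$. Clearly $\lambda^2W\subset W$.

\begin{lemma}\label{basic}
The space $W$ is in the big cell, with $w_0=c$, $w_1=\lambda q$ and $w_l\in\lambda^l\,\C[[\lambda^{-3}]]$. It is preserved by $E=D-\lambda^3$. Its matrix $G$ is \eqref{G}, and $\det G=1$.
\end{lemma}

\begin{proof}
The spanning set \eqref{W} has one monic vector of each degree $l\geq0$, and that vector lies in $\lambda^l\,\C[[\lambda^{-3}]]$. Subtracting multiples of the vectors of degrees $l-3,l-6,\dots$ produces $w_l$. This proves the first sentence. In particular, the nonzero entries of the first two columns are $A_{3j-1,0}=c_j$ and $A_{3j-2,1}=q_j$ for $j\geq1$. Inserting them in \eqref{ZG} gives \eqref{G}.

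From \eqref{cq} we read off, for $k\geq1$,
\begin{equation}\label{ratio}
24k\,a_k=(6k-1)(6k-5)\,a_{k-1},\qquad q_k-c_k=\frac{12k}{1-6k}\,c_k.
\end{equation}
Hence, for $k\geq0$,
\begin{equation}\label{diff}
q_{k+1}-c_{k+1}=(\tfrac12+3k)\,c_k=(\tfrac12-3k)\,q_k,
\end{equation}
that is,
\begin{equation}\label{ode}
Dc=\tfrac12c+\lambda^3(c-q),\qquad Dq=-\tfrac12q-\lambda^3(c-q).
\end{equation}
Thus $Ew_0=\frac12w_0-\lambda^2w_1$ and $Ew_1=\frac12w_1-\lambda^4w_0$ lie in $W$. Since $E\lambda^2=\lambda^2(E+2)$, we get $EW\subset W$.

Finally, write $\bar f(\lambda)=f(-\lambda)$. By \eqref{G}, $\det G(\lambda^2)$ is the even part of $c\bar q$. By \eqref{ode}, $D(c\bar q)=\lambda^3(c\bar c-q\bar q)$, which is odd. So the even part of $c\bar q$ equals its constant term $1$.
\end{proof}

By Lemma \ref{basic}, $A_{k,l}=0$ unless $k+l\equiv2\pmod3$, and we may write $w_{3n}=x_n$ and $w_{3n+1}=\lambda y_n$, where
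\[
x_n=\lambda^{3n}+\sum_{m\geq1}X_{m,n}\lambda^{-3m},\qquad y_n=\lambda^{3n}+\sum_{m\geq1}Y_{m,n}\lambda^{-3m}.
\]
By \eqref{principle}, $w_{3n+2}=\lambda^2x_n$. Therefore
\[
X_{m,n}=A_{3m-1,3n}=A_{3m-3,3n+2},\qquad Y_{m,n}=A_{3m-2,3n+1}.
\]
The symmetry in Lemma \ref{general} gives $X_{1,n}=A_{0,3n+2}=(-1)^nc_{n+1}$ and $Y_{1,n}=A_{1,3n+1}=(-1)^nq_{n+1}$. In view of \eqref{diff},
\begin{equation}\label{first}
X_{1,n}=-a_{n+1},\qquad Y_{1,n}-X_{1,n}=(3n+\tfrac12)\,a_n.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{key}
We have
\begin{align}
(D-3n)(x_n+y_n)&=(3n+\tfrac12)\,a_n\,(c-q),&&n\geq0,\label{plus}\\
(D-3n+3)\,x_{n-1}+x_n-y_n&=a_n\,(c-q),&&n\geq1.\label{minus}
\end{align}
\end{lemma}

\begin{proof}
We claim that
\begin{align*}
(E-3n)\,w_{3n}+\lambda^2w_{3n+1}&=(3n+\tfrac12)\,a_n\,w_0,\tag{a}\\
(E-3n-1)\,w_{3n+1}+\lambda^4w_{3n}&=-(3n+\tfrac12)\,a_n\,w_1,\tag{b}\\
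(E-3n+3)\,w_{3n-3}+w_{3n}&=a_n\,w_0,\tag{c}\\
\lambda^4w_{3n-3}-w_{3n+1}&=-a_n\,w_1,\tag{d}
\end{align*}
with $n\geq1$ in (c) and (d). Every term lies in $W$. Since $(D-l)w_l$ has no polynomial part, the polynomial parts of the left sides are those of
\[
\lambda^3(y_n-x_n),\qquad \lambda^4(x_n-y_n),\qquad x_n-\lambda^3x_{n-1},\qquad \lambda^4x_{n-1}-\lambda y_n,
\]
namely
\[
Y_{1,n}-X_{1,n},\qquad (X_{1,n}-Y_{1,n})\,\lambda,\qquad -X_{1,n-1},\qquad X_{1,n-1}\,\lambda.
\]
The claim now follows from \eqref{first} and \eqref{principle}.

Divide (b) and (d) by $\lambda$, using $\lambda^{-1}(E-1)\lambda=E$, and add them to (a) and (c) respectively. The terms containing the factor $\lambda^3$ cancel, leaving \eqref{plus} and \eqref{minus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Fix $m\geq1$. The coefficients of $\lambda^{-3m}$ in \eqref{plus} and \eqref{minus} give
\begin{align*}
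X_{m,n}+Y_{m,n}&=\frac{6n+1}{6(m+n)}\,a_n(q_m-c_m),\\
X_{m,n}-Y_{m,n}&=3(m+n-1)X_{m,n-1}-a_n(q_m-c_m).
\end{align*}
The first equation is \eqref{sum}. Adding the two and using $(1-6m)(q_m-c_m)=12m\,c_m$, we obtain
\[
X_{m,n}=\frac32(m+n-1)X_{m,n-1}+\frac{m\,c_m}{m+n}\,a_n\quad(n\geq1),\qquad X_{m,0}=c_m.
\]
Hence $X_{m,n}=\dfrac{m\,c_m}{m+n}\,r_n$, where
\begin{equation}\label{r}
r_0=1,\qquad r_n=\tfrac32(m+n)\,r_{n-1}+a_n.
\end{equation}
Iterating \eqref{r} yields \eqref{closed}.
\end{proof}

It remains to translate the answer into Zhou's notation.

\begin{proposition}\label{same}
$A_{k,l}=B_{k,l}$ for all $k,l\geq0$.
\end{proposition}

\begin{proof}
Fix $m\geq1$. The product in \eqref{C} equals $2^{-n}(2m+2n-1)!/(2m-1)!$, so
\[
(\sqrt{-2})^{3(m+n)}\,C_{m,n}=\frac{m\,c_m}{m+n}\cdot\frac{6m+1}{72^n}.
\]
Also $b_n=72^n(6n+1)a_n$. Adding \eqref{Z1} and \eqref{Z2}, we find
\[
B_{3m-1,3n}+B_{3m-2,3n+1}=\frac{m\,c_m}{m+n}\cdot\frac{2(6n+1)a_n}{1-6m},
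\]
which is the right side of \eqref{sum} by \eqref{ratio}. Next, \eqref{Z1} says that
\[
B_{3m-1,3n}=B_{3m-3,3n+2}=\frac{m\,c_m}{m+n}\,R_n,\qquad R_n=\frac{(6m+1)B_n(m)+b_n}{72^n}.
\]
So it suffices to show that $R_n$ satisfies \eqref{r}. Clearly $R_0=1$. Splitting off the term $j=1$ in \eqref{Bn} gives $B_n(m)=18b_{n-1}+108(m+n)B_{n-1}(m)$. Therefore
\begin{align*}
R_n-\tfrac32(m+n)R_{n-1}&=72^{-n}\big(b_n-18(6n-1)b_{n-1}\big)\\
&=(6n+1)a_n-\tfrac14(6n-1)(6n-5)a_{n-1}=a_n,
\end{align*}
again by \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{same} is the first assertion. Passing to the variable $\lambda/\sqrt{-2}$ divides $A_{k,l}$ by $(\sqrt{-2})^{k+l+1}$, which gives its equivalent form. Lemmas \ref{general} and \ref{basic} now give (iii), and they give (i) and (ii) for the numbers $B_{m,n}$. Dividing these two identities by $(\sqrt{-2})^{m+n+3}$ and $(\sqrt{-2})^{m+n+1}$ respectively gives them for $A^{Zhou}_{m,n}$.
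\end{proof}

\begin{example}
Take $m=2$, $n=1$. Then $a_1=\frac5{24}$, $c_2=\frac{385}{1152}$ and $q_2-c_2=-\frac{35}{48}$, so Theorem \ref{short} gives
\[
A_{5,3}=\frac23\cdot\frac{385}{1152}\Big(\frac5{24}+\frac92\Big)=\frac{87010}{82944},\qquad
A_{4,4}=-\frac{4900}{82944}-A_{5,3}=-\frac{91910}{82944}.
\]
After division by $(\sqrt{-2})^9$, these agree with the coefficients of degree nine listed in \cite[Sect.\,4.3]{Zhou}.
\end{example}

\section{Conclusion}\label{sec:conclusion}
The recursion (i) changes both indices at once. Checking it on Zhou's expression therefore requires an identity between the sums $B_n(m)$ and $B_{n-1}(m+1)$. In Lemma \ref{key} the multiplications by $\lambda^3$, which shift $m$, cancel out. Only the diagonal operator $D$ is left, so $m$ becomes a parameter. This also accounts for the shape of the answer: the denominator $m+n$ comes from an eigenvalue of $D-3n$, and the sum defining $B_n(m)$ comes from iterating the first-order recursion \eqref{r}.

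\end{document}
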